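\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{\bf Factorization of correlation functions\\ in models with $\gl(2|1)$ symmetry}
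\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that correlation functions of $\gl(2|1)$-invariant chains, including the
supersymmetric $t$--$J$ model, factorize. In a regular Bethe state with a simple
eigenvalue, every $n$-point function is a universal polynomial in finitely many
matrix elements of the inverse Gaudin matrix and explicit one-point data. The
polynomial depends neither on the length of the chain nor on the state. We also
show that the $n$-site density matrices of a complete set of eigenstates of the
$t$--$J$ chain, and those of its infinite-volume Gibbs states at all temperatures,
chemical potentials and magnetic fields, lie on one algebraic variety of dimension
at most $6n^2-n$.

As an explicit example, we express the probability of $n$ consecutive holes as a
single Pfaffian of size $2n$.
\end{abstract}

\section{Introduction}

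The main reason for studying scalar products of Bethe vectors is the calculation of
correlation functions. For models with $\gl(2|1)$ symmetry, the best known of which
is the supersymmetric $t$--$J$ model \cite{EK}, Hutsalyuk, Liashyk, Pakuliak,
Ragoucy and Slavnov obtained a sum formula for the general scalar product \cite{H1}.
They then derived determinant formulas for special scalar products and for form
factors \cite{H2}. To pass from form factors to a correlation function one must
still sum over intermediate states. For the $q$-deformed model on the infinite
lattice, correlation functions were studied with vertex operators in \cite{YZ}.

Much more is known in rank one. Boos and Korepin observed that the multiple
integrals for correlation functions of the Heisenberg chain split into products of
single integrals \cite{BK}. The structure behind this is the fermionic basis of
Boos, Jimbo, Miwa, Smirnov and Takeyama \cite{BJMST}. Using it, Jimbo, Miwa and
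Smirnov proved that all correlation functions of the six-vertex model on a cylinder
are polynomials in a one-point and a two-point function \cite{JMS}. This property is
called factorization. It was carried over to spin $1$ by fusion \cite{KNS,JMS1}.

It is natural to ask whether a model solved by the nested Bethe ansatz can have this
property. For $\gl(3)$ the evidence is negative: a new function appears already on
three sites \cite{BHN,RK}. To our knowledge, factorization has not been established
for any nested model. In this paper we prove it for $\gl(2|1)$.

The idea is that the two levels of the $\gl(2|1)$ Bethe equations form a single
rank one system on the disjoint union of two lines. These lines are infinitesimal
neighborhoods of the points $0$ and $\ri\pi/2$ in the spectral plane of the
six-vertex model with crossing parameter $\eta\to\ri\pi/2$. In this limit the
spin-$1$ $R$-matrix of Zamolodchikov and Fateev \cite{ZF} becomes the $\gl(2|1)$
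$R$-matrix. The limit of the $R$-matrix is elementary and we do not claim it as new;
see \cite{FM,Hag} for connections of spin-$1$ chains with $\mathfrak{sl}(2|1)$ and
$t$--$J$ chains. Our task is to control eigenvectors and correlation functions in
this singular limit, and to express the result through $\gl(2|1)$ data alone.

The six-vertex statement that we need is a version of the theorem of \cite{JMS}
without disorder field. The operators of \cite{BJMST} are singular there, so we give
a direct proof. It combines the discrete functional equation of Aufgebauer and
Kl\"umper \cite{AK} with a trigonometric analog of a theorem of Mukhin, Tarasov and
Varchenko \cite{MTV}.

Section~\ref{S-M} describes the model and the functions in which the answer is
expressed. Section~\ref{S-T} collects facts on the six-vertex model. The main
results are stated in section~\ref{S-R}. In section~\ref{S-P} we reduce six-vertex
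correlation functions to one- and two-point functions, and in section~\ref{S-L} we
take the limit and prove factorization. Section~\ref{S-D} treats density matrices,
and section~\ref{S-H} the probability of consecutive holes. Two auxiliary lemmas are
proved in the appendices.

\section{Description of the model\label{S-M}}

\subsection{$\gl(2|1)$-based chains}

Let $e_1,e_2,e_3$ be the basis of $\CC^3$. Let $P$ be the permutation of
$\CC^3\otimes\CC^3$ and $P^t$ its partial transpose. Let $\Sigma$ multiply
$e_i\otimes e_j$ by $1$ if $i,j\in\{1,3\}$, and by $-1$ otherwise. For a constant
$c\ne0$ set
\begin{equation}\label{R}
R(z)=z\Sigma+cP,\qquad \bar R(z)=z\Sigma-cP^t .
\end{equation}
For the grading $[1]=[3]=1$, $[2]=0$ the graded permutation is $-\Sigma P$. Thus $R$
is the $R$-matrix of $\gl(1|2)\simeq\gl(2|1)$ written as an ordinary matrix, and
$\bar R$ corresponds to the conjugate representation. All tensor products below are
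ordinary ones.

Divide the sites $1,\dots,L$ into two sets $J$ and $\bar J$. The monodromy matrix and
the transfer matrix are
\begin{equation}
T(z)=\kappa\,R_{0L}(z-\theta_L)\cdots R_{01}(z-\theta_1),\qquad \cT(z)=\tr_0T(z),
\end{equation}
where $R$ is replaced by $\bar R$ at the sites of $\bar J$, and
$\kappa=\diag(\kappa_1,\kappa_2,\kappa_3)$ is an invertible twist in the space $0$.
The transfer matrix commutes with the operators $N_i$, which count the sites of $J$
in the state $e_i$ minus the sites of $\bar J$ in this state.

The \emph{homogeneous chain} has $\bar J=\emptyset$ and all $\theta_j=0$. For
$\kappa=1$ its Hamiltonian is $H=c\,\cT(0)^{-1}\cT'(0)=\sum_j(P\Sigma)_{j,j+1}$. Read
$e_1,e_2,e_3$ as spin up, hole and spin down. The Jordan--Wigner transformation then
gives the supersymmetric $t$--$J$ model
\begin{equation}
H=\sum_j\Bigl(-\sum_{s=\uparrow,\downarrow}(c^\dagger_{j,s}c_{j+1,s}+\text{h.c.})
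+2\,\mathbf S_j\cdot\mathbf S_{j+1}-\tfrac12n_jn_{j+1}+2n_j-1\Bigr)
\end{equation}
without double occupancy, up to a boundary sign which can be absorbed into $\kappa$.
In the homogeneous chain $T(0)=P_{01}\cT(0)$, and $\cT(0)$ is proportional to the
twisted shift. Hence \cite{MT} the density matrix of the first $n\le L$ sites, in an
eigenstate with eigenvalue $\tau(z)$, is
\begin{equation}\label{dens}
D_n=\tau(0)^{-n}\,\bigl\langle T^{(1)}(0)\cdots T^{(n)}(0)\bigr\rangle ,
\end{equation}
where superscripts label auxiliary spaces. Chains in which $R$ and $\bar R$ alternate
include the quantum transfer matrix of the $t$--$J$ model at finite Trotter number.

\subsection{Notation and Bethe equations}

Let $\cX$ be the disjoint union of two copies of $\CC$, called the $u$-sheet and the
$v$-sheet. We write $z^u$, $z^v$ for their points and $z(x)$ for the coordinate of
$x\in\cX$. A function on $\cX^k$ is called polynomial if it is polynomial on each
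component. Define an automorphism of $\cX$ by
\begin{equation}
\sigma z^v=z^u,\qquad \sigma z^u=(z+c)^v .
\end{equation}
Put $C(x,y)=1/(z(x)-z(y))$ if $x,y$ lie on the same sheet and $C(x,y)=0$ otherwise.
Then $C(\sigma x,\sigma y)=C(x,y)$. We also use
\begin{equation}\label{Kr}
K(x,y)=C(x,\sigma y)+C(y,\sigma x),\qquad r(x,y)=C(x,y)-C(x,\sigma y).
\end{equation}

Place the Bethe parameters $u_1,\dots,u_a$ on the $u$-sheet and $v_1,\dots,v_b$ on
the $v$-sheet. Together they form a set $\bar t=\{t_1,\dots,t_{a+b}\}\subset\cX$. Let
$Q(z^u)=\prod_j(z-u_j)$, $Q(z^v)=\prod_k(z-v_k)$, and
\begin{equation}\label{ad}
\begin{aligned}
\alpha(z^u)&=(-1)^{a+b}\kappa_1\prod_{j\in J}(z-\theta_j+c),&
\delta(z^u)&=(-1)^L\kappa_2\prod_{j\in J}(z-\theta_j),\\
\alpha(z^v)&=\prod_{j\in\bar J}(z-\theta_j),&
\delta(z^v)&=(-1)^{a+b+L}\frac{\kappa_3}{\kappa_2}\prod_{j\in\bar J}(z-\theta_j-c).
\end{aligned}
\end{equation}
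Set
\begin{equation}\label{mu}
\mu^+(x)=\alpha(x)\frac{Q(\sigma^{-1}x)}{Q(x)},\quad
\mu^-(x)=\delta(x)\frac{Q(\sigma x)}{Q(x)},\quad
\Lambda=\mu^++\mu^-,\quad q(x)=\delta(x)\alpha(\sigma x).
\end{equation}
The nested Bethe equations and their Gaudin matrix are
\begin{equation}\label{BE}
\frac{\mu^-}{\mu^+}(t_j)=-1,\qquad
\cG_{jk}=X_j\delta_{jk}+K(t_j,t_k),\qquad X_j=\Bigl(\log\frac{\mu^-}{\mu^+}\Bigr)'(t_j).
\end{equation}
The symmetric matrix $\cG$ is the Jacobian of the logarithm of these equations.

\begin{Def}
A solution $\bar t$ of the Bethe equations is regular if the $t_j$ are distinct,
$t_k\ne\sigma t_j$ and $\alpha(t_j)\delta(t_j)\ne0$ for all $j,k$, and $\det\cG\ne0$.
\end{Def}

With a regular solution one associates the function and the weight
\begin{equation}\label{tau}
\tau(z)=\Lambda(z^v)\Lambda(z^u)-q(z^v),\qquad
(N_1,N_2,N_3)=(\#J-a,\;a-b,\;b-\#\bar J).
\end{equation}
We shall see in section~\ref{S-L} that $\tau$ is an eigenvalue of $\cT$ in this weight
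subspace. We call $\tau$ \emph{simple} if the corresponding joint generalized
eigenspace of the operators $\cT(z)$ in this subspace has dimension one. In that case
$\langle\,\cdot\,\rangle$ denotes the matrix element between the left and the right
eigenvector, normalized by $\langle1\rangle=1$.

\subsection{One- and two-point functions}

Let $d(x)$ be the vector with components
\begin{equation}\label{d}
d_j(x)=\frac{\partial\Lambda(x)}{\partial t_j}=\mu^-(x)K(x,t_j)+\Lambda(x)r(x,t_j).
\end{equation}
Write $(f,g)=\sum_{j,k}f_j(\cG^{-1})_{jk}g_k$. Inside this bracket a polynomial $p$ on
$\cX$ stands for the vector $p(t_j)$. Define
\begin{align}
N_{p,p'}&=(p,p'),\qquad\qquad M_p(x)=\mu^-(x)p(x)-(p,d(x)),\label{M}\\
\Omega(x,y)&=\mu^-(x)\mu^-(y)K(x,y)+\Lambda(x)\mu^-(y)r(x,y)+\mu^-(x)\Lambda(y)r(y,x)
-(d(x),d(y)),\label{Om}\\
\omega(x,y)&=\Omega(x,y)+q(x)C(y,\sigma x)+q(y)C(x,\sigma y).\label{om}
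\end{align}
Observe that $M_p$ is the linear response of $\Lambda$ to the perturbation
$\delta\to\delta e^{p}$.

\begin{lemma}
The functions $\Lambda$, $M_p$ and $\omega$ are polynomials, and $\omega$ is symmetric.
\end{lemma}

\begin{proof}
The Bethe equations say that $\Lambda$ has no poles. They also give
\begin{equation}\label{dG}
\lim_{y\to t_k}d_j(y)/\mu^-(y)=\cG_{jk}.
\end{equation}
We have $d_j(y)=\Lambda(y)C(y,t_j)-\mu^+(y)C(y,\sigma t_j)-\mu^-(y)C(\sigma y,t_j)$, so
$d_j$ has no poles at $\sigma^{\pm1}t_j$. By \eqref{dG}, the polar part of $(f,d(y))$ at
$y=t_k$ is that of $\mu^-(y)f_k$. It cancels in \eqref{M} and \eqref{Om}. The poles of
\eqref{Om} at $y=x$ cancel each other, and the residue at $y=\sigma x$ is
$-\mu^-(x)\mu^+(\sigma x)=-q(x)$. The symmetry is clear.
\end{proof}

\section{Necessary tools\label{S-T}}

\subsection{The six-vertex model}

From now on $[y]=\sinh y$. Let $\sR(y)$ be the six-vertex $R$-matrix with the weights
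$[y+\eta]$, $[y]$, $[\eta]$. With $\sigma^y$ the Pauli matrix, it satisfies
\begin{equation}\label{Rprop}
\begin{gathered}
\sR(0)=[\eta]P,\qquad \sR(-\eta)=[\eta](P-1),\qquad \sR(y)\sR(-y)=[\eta+y][\eta-y],\\
\sigma^y_2\,\sR(y)^{t_2}\sigma^y_2=-\sR(-y-\eta).
\end{gathered}
\end{equation}
Let $\sT(y)$ be a $2\times2$ monodromy matrix for $\sR$, let $\st(y)$ be its trace, and
let $\alpha,\delta$ be the vacuum eigenvalues of $\sT_{11},\sT_{22}$. For the six-vertex
model we use the notation \eqref{Kr}, \eqref{mu}, \eqref{BE}, \eqref{d} with
\[
\sigma y=y+\eta,\qquad C(x,y)=\coth(x-y),\qquad Q(y)=\prod_j[y-t_j].
\]
Points are compared modulo $\ri\pi$. Equation \eqref{dG} remains true, and $\Lambda$ is
the eigenvalue of $\st$. The following facts are standard \cite{KBI,MT}.

\smallskip
\emph{Quantum determinant.} One has
\begin{equation}\label{qdet}
\begin{aligned}
\sT_{ij}(y)\sT_{kl}(y+\eta)-\sT_{kj}(y)\sT_{il}(y+\eta)&=q(y)(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}),\\
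\sT_{ij}(y+\eta)\sT_{kl}(y)-\sT_{il}(y+\eta)\sT_{kj}(y)&=q(y)(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}).
\end{aligned}
\end{equation}
Contracting $i$ with $j$ in the first line gives the matrix identity
\begin{equation}\label{CH}
\bigl(\st(y)-\sT(y)\bigr)\sT(y+\eta)=q(y).
\end{equation}

\emph{Spin-$\frac12$ chains.} Here $\sT(y)$ is a diagonal twist times
$\sR(y-\theta_L)\cdots\sR(y-\theta_1)$. If $*$ denotes the first site, then
\begin{equation}\label{inv}
\sT(\theta_1)=P_{0*}\,\st(\theta_1),\quad
\sT(\theta_1-\eta)=\st(\theta_1-\eta)(1-P_{0*}),\quad
\st(\theta_1-\eta)\st(\theta_1)=q(\theta_1-\eta).
\end{equation}
For generic $\theta_j$, any site can be made the first one by a similarity
transformation.

\emph{Action on Bethe vectors.} Let $|\bar y\rangle=\prod_{y\in\bar y}\sT_{12}(y)|0\rangle$
and $f(x,y)=[x-y+\eta]/[x-y]$. A set in an argument of $f$ means the product over this
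set. The operator $\sT_{ij}(x)$ acts in three steps. First $x$ is adjoined to $\bar y$.
Next, if $i=2$, one sums over the removal of an element $w$ with the weight
$\delta(w)f(w,\text{rest})[\eta]/[w-x+\eta]$. Finally, if $j=1$, one sums over the
removal of an element $w$ with the weight $\alpha(w)f(\text{rest},w)[\eta]/[x-w+\eta]$.

\emph{Slavnov's formula} \cite{Sla}. For a regular solution $\bar t$, up to a nonzero
factor independent of $\bar y$,
\begin{equation}\label{Sla}
\langle\bar t\,|\bar y\rangle=\det\bigl(Q(y_k)d_j(y_k)\bigr)\Big/\prod_{j<k}[y_j-y_k].
\end{equation}
In particular $\langle\bar t\,|\bar t\,\rangle\ne0$, by \eqref{dG}.

\subsection{A sum formula for expectation values}

For a regular solution $\bar t$ and generic $\bar x=\{x_1,\dots,x_m\}$ let
\begin{equation}
\cD(x_1,\dots,x_m)=\langle\bar t\,|\sT^{(1)}(x_1)\cdots\sT^{(m)}(x_m)|\bar t\,\rangle
\big/\langle\bar t\,|\bar t\,\rangle .
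\end{equation}
We compute it by the method of \cite{KMT}. Let $\xi_1,\dots,\xi_m$ be Grassmann
variables and $S=\bar t\cup\bar x$. Define $\psi_s^\pm$ for $s\in S$ by
\begin{equation}\label{psi}
\psi^\pm_{x_i}=\mu^\pm(x_i)\xi_i,\qquad \psi^+_{t_j}=-\psi^-_{t_j},\qquad
\sum_k\cG_{jk}\psi^-_{t_k}=-\sum_id_j(x_i)\xi_i .
\end{equation}
Consider a product $\sT_{i_1j_1}(x_1)\cdots\sT_{i_mj_m}(x_m)$ which conserves the spin.
List the numbers $k$ with $i_k=2$ in increasing order and give them the sign $-$. After
them list the numbers $k$ with $j_k=1$ in decreasing order and give them the sign $+$.
This produces $m$ numbers $k_r$ with signs $\nu_r$.

\begin{lemma}\label{L-sum}
Let $p_r(w)=\prod_{l<k_r}[w-x_l]\prod_{l>k_r}[w-x_l-\nu_r\eta]$. Then
\begin{equation}\label{sum}
\bigl\langle\sT_{i_1j_1}(x_1)\cdots\sT_{i_mj_m}(x_m)\bigr\rangle\,\xi_1\cdots\xi_m
=\sum_{\bar w\in S^m}\frac{\prod_rp_r(w_r)}{\prod_{r<r'}[w_r-w_{r'}+\eta][x_{r'}-x_r]}\;
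\psi^{\nu_1}_{w_1}\cdots\psi^{\nu_m}_{w_m}.
\end{equation}
\end{lemma}

\begin{proof}
Act successively on $|\bar t\,\rangle$, and let $w_r$ be the element removed by the
$k_r$-th operator with $\delta$ (if $\nu_r=-$) or with $\alpha$ (if $\nu_r=+$). Extend
each product over the rest to $S\setminus w_r$ and divide by the added factors. With
$e^\pm=Q\mu^\pm$, the coefficient of $|S\setminus\bar w\rangle$ becomes
\[
\prod_r\frac{e^{\nu_r}(w_r)\,p_r(w_r)}{\prod_{s\in S\setminus w_r}[w_r-s]}\;
\prod_{r<r'}\frac1{f(w_r,w_{r'})}.
\]
This vanishes if two $w_r$ coincide, or if $w_r$ is a point $x_l$ which has not yet been
adjoined. So we may sum over all of $S^m$.

Put $\zeta_s=\psi^-_s/e^-(s)=\psi^+_s/e^+(s)$. By \eqref{dG} and \eqref{psi}, the
coefficients of $\xi_1,\dots,\xi_m$ in $\zeta$ form a basis of the kernel of the
rectangular matrix $\bigl(Q(s)d_j(s)\bigr)_{j,\,s\in S}$. The maximal minors of a matrix
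are proportional to the signed complementary minors of its kernel. Hence \eqref{Sla}
gives
\[
\frac{\langle\bar t\,|S\setminus\bar w\rangle}{\langle\bar t\,|\bar t\,\rangle}\,\xi_1\cdots\xi_m
=\zeta_{w_1}\cdots\zeta_{w_m}\,
\frac{\prod_r\prod_{s\in S\setminus w_r}[w_r-s]}{\prod_{r<r'}[w_r-w_{r'}][x_{r'}-x_r]},
\]
where the constant is fixed by taking $\bar w=\bar x$. The product of the two
expressions is the summand of \eqref{sum}.
\end{proof}

The right hand side of \eqref{sum} depends only on the numbers $\eta$, $t_j$, $X_j$,
$x_i$, $\mu^\pm(x_i)$. We call them the \emph{data}.

\begin{lemma}\label{L-real}
Suppose that the points of $S$ and $S+\eta$ are distinct, $\det\cG\ne0$ and
$\mu^\pm(x_i)\ne0$. Then the data come from a regular solution for a spin-$\frac12$ chain
of even length, up to a common factor of $\mu^+(x_i)$ and $\mu^-(x_i)$ for each $i$.
\end{lemma}

\begin{proof}
We must prescribe the values of $\delta/\alpha=\prod_l[y-\theta_l]/[y-\theta_l+\eta]$ on
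$S$ and of its logarithmic derivative on $\bar t$. This is a point of the group
$G=(\CC^*)^{\#S}\times\CC^{\#\bar t}$. One site gives an algebraic curve in $G$,
parametrized by $e^{2\theta}$. In logarithmic coordinates the components of its tangent
vector are linearly independent functions of $\theta$, since their poles differ in
position or order. So the products of $\dim G$ points of the curve contain a dense
Zariski open set $U$. Finally $U\cdot U=G$, because $gU^{-1}$ meets $U$ for every $g$.
\end{proof}

\section{General form of the correlation functions\label{S-R}}

We now state the results. In this section $\Lambda,q,M_p,N_{p,p'},\Omega,\omega$ are the
$\gl(2|1)$ quantities of section~\ref{S-M}.

\begin{thm}[Factorization]\label{T-main}
Fix $c$, complex numbers $z_1,\dots,z_n$, not necessarily distinct, and indices
$i_k,j_k\in\{1,2,3\}$. There is a polynomial in finitely many of the quantities
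\begin{equation}\label{gens}
\partial^l\Lambda(x),\quad \partial^lq(x),\quad \partial^lM_p(x),\quad
\partial_x^l\partial_y^{l'}\omega(x,y),\quad N_{p,p'},\qquad
x,y\in\{z_1^u,z_1^v,\dots,z_n^u,z_n^v\},
\end{equation}
with the following property. For every chain and every regular solution with a simple
eigenvalue, its value is $\langle T_{i_1j_1}(z_1)\cdots T_{i_nj_n}(z_n)\rangle$. The
polynomial does not depend on $L$, $J$, $\theta_j$, $\kappa$, $a$, $b$ or the solution.
\end{thm}

By \eqref{dens}, the case $z_1=\dots=z_n=0$ gives all local correlation functions of the
$t$--$J$ chain in such a state. The next theorem needs no assumption on the Bethe roots,
and it covers the infinite chain.

\begin{thm}\label{T-var}
For each $n$ there is an algebraic set $\cV_n$ of $3^n\times3^n$ matrices with
$\dim\cV_n\le6n^2-n$ and the following properties.
\begin{enumerate}
\item For every $L\ge n$ and every unitary twist, the transfer matrix of the homogeneous
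chain has an orthonormal eigenbasis all of whose $n$-site density matrices lie in $\cV_n$.
\item The $n$-site density matrix of the Gibbs state of the infinite supersymmetric
$t$--$J$ chain lies in $\cV_n$ for every positive temperature, chemical potential and
magnetic field along the $z$-axis. So do all limits of these matrices at zero temperature.
\end{enumerate}
\end{thm}

Thus the exponentially many correlation functions of range $n$ obey universal algebraic
relations, which leave at most $6n^2-n$ of them independent.

For products of $T_{22}$ the answer is explicit. Let $\chi=1$ on the $u$-sheet and
$\chi=-1$ on the $v$-sheet, and put
\begin{equation}\label{Pi}
\Pi(x,y)=\bigl(z(x)-z(y)\bigr)\Omega(x,y)+M_\chi(x)\chi(y)\Lambda(y)-\chi(x)\Lambda(x)M_\chi(y).
\end{equation}
This function is antisymmetric. At $(x,y)=(z^v,z^u)$ its first term has the limit $q(z^v)$.

\begin{thm}\label{T-pf}
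For a regular solution with a simple eigenvalue and generic $z_1,\dots,z_n$,
\begin{equation}\label{Pf}
\langle T_{22}(z_1)\cdots T_{22}(z_n)\rangle=
\prod_{i<j}\Bigl(1-\frac{c^2}{(z_i-z_j)^2}\Bigr)\;
\Pf_{1\le k,l\le2n}\Pi(x_k,x_l),\qquad x_{2i-1}=z_i^v,\quad x_{2i}=z_i^u .
\end{equation}
\end{thm}

In the homogeneous chain, the limit $z_i\to0$ of \eqref{Pf} divided by $\tau(0)^n$ is the
probability of $n$ consecutive holes. The cases $n=1,2$ give the nearest-neighbor density
correlation function.

\section{Reduction to pairs in the six-vertex model\label{S-P}}

Call a coefficient \emph{universal} if it is a rational function of $\eta$, $e^\eta$, the
spectral parameters and their exponentials, and does not depend on the model or the state.

\begin{prop}\label{P-pairs}
Every entry of $\cD(x_1,\dots,x_m)$ is a linear combination, with universal coefficients,
of products of entries of $\cD(x_i)$ and $\cD(x_i,x_j)$, $i<j$, in which each point occurs
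exactly once. This holds for the sums \eqref{sum} with arbitrary data.
\end{prop}

By lemmas~\ref{L-sum} and~\ref{L-real} and by continuity, it suffices to treat a
spin-$\frac12$ chain of even length $L$ with generic $\eta$, $x_i$, twist and $\theta_j$.
Indeed, a regular solution persists under small changes of these parameters. We use
induction and add a point $y$ to the left of $x_1,\dots,x_m$.

\subsection{A discrete functional equation}

Let $W=\mathrm{End}\bigl((\CC^2)^{\otimes m}\bigr)$, $O=\sT^{(1)}(x_1)\cdots\sT^{(m)}(x_m)$
and $\cD=\langle O\rangle\in W$. We determine
\[
F(y)=(F_1,F_2),\qquad F_i(y)=\langle\sT_{i1}(y)\,O\rangle .
\]
The second column of $\sT(y)$ is treated in the same way after reversing all spins. The
vector $F(y)$ lies in the subspace $\cW\subset W\oplus W$ of pairs whose first component
conserves the spin and whose second component raises it by one.

Let $\cR(y)=\sR_{0m}(y-x_m)\cdots\sR_{01}(y-x_1)$, regarded as a $2\times2$ matrix with
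entries in $W$. Define an operator on $W\oplus W$ by
\begin{equation}\label{TT}
\bigl(\bT(y)Y\bigr)_i=\sum_{j,k}\cR_{jk}\,Y_k\,(\cR^{-1})_{ij}.
\end{equation}
It preserves $\cW$. Regard $W$ as a tensor product of $2m$ copies of $\CC^2$, labeled by
$i$ for row indices and by $\bar\imath$ for column indices. By \eqref{Rprop}, after
conjugation with $\sigma^y$ in the copies $\bar\imath$,
\begin{equation}\label{TTmon}
\bT(y)=\frac{\sR_{0\bar1}(y-x_1-\eta)\cdots\sR_{0\bar m}(y-x_m-\eta)\;
\sR_{0m}(y-x_m)\cdots\sR_{01}(y-x_1)}{\prod_i[y-x_i+\eta][y-x_i-\eta]} .
\end{equation}
This is a monodromy matrix with quantum determinant $1$. So \eqref{CH} gives
\begin{equation}\label{TTinv}
\bT(y+\eta)^{-1}=\tr_0\bT(y)-\bT(y).
\end{equation}

The following is a form of the equation of \cite{AK}.

\begin{lemma}
For each $\theta=\theta_j$,
\begin{equation}\label{dfe}
\frac{F(\theta-\eta)}{\Lambda(\theta-\eta)}+\frac{\bT(\theta)F(\theta)}{\Lambda(\theta)}=(\cD,0).
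\end{equation}
\end{lemma}

\begin{proof}
We may assume that $j=1$. Let $E_{kl}$ be the matrix units. The $RTT$-relation
$\cR\,\sT^{(0)}(y)\,O=O\,\sT^{(0)}(y)\,\cR$ gives
$(\bT F)_i=\tr_0\langle O\,\sT^{(0)}(y)\,\cR E^{(0)}_{1i}\cR^{-1}\rangle$. By \eqref{inv},
at $y=\theta$ this equals $\Lambda(\theta)\langle O\,\cR_*E^{(*)}_{1i}\cR_*^{-1}\rangle$,
where $\cR_*$ is $\cR(\theta)$ with the space $0$ replaced by $*$. By unitarity, $O\cR_*$
acts trivially on the site $*$. We thus obtain
$\Lambda(\theta)\langle E^{(*)}_{1i}O\rangle$. On the other hand, \eqref{inv} gives
$F_i(\theta-\eta)=\Lambda(\theta-\eta)\bigl(\delta_{i1}\cD-\langle E^{(*)}_{1i}O\rangle\bigr)$.
\end{proof}

We turn \eqref{dfe} into a scalar equation by means of the next lemma, which is proved in
appendix~\ref{A-J}.

\begin{lemma}\label{L-J}
The equation $\lambda(y)=\lambda(y-\eta)\bT(y)$ for $\lambda(y)\in\cW^*$ has $\dim\cW$
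solutions with universal coefficients, linearly independent for generic $y$, of the
following form:
\begin{enumerate}
\item $\lambda=\lambda^{(0)}+y\lambda^{(1)}$, where the $\lambda^{(l)}$ are rational in
$e^y$ and have at most simple poles, located at $x_i$ and $x_i\pm\eta$ modulo $\ri\pi$;
\item the first component of $\lambda^{(l)}$ is $\ri\pi$-periodic and bounded as
$\re y\to\pm\infty$, and the second is antiperiodic and $O(e^{-|\re y|})$.
\end{enumerate}
The first component of any solution of this form tends to a constant $\lambda_\infty$ as
$\re y\to+\infty$.
\end{lemma}

For such a solution put $h(y)=\lambda(y)F(y)$ and $s(y)=\lambda(y-\eta)(\cD,0)$. Then
\begin{equation}\label{hs}
\frac{h(\theta-\eta)}{\Lambda(\theta-\eta)}+\frac{h(\theta)}{\Lambda(\theta)}=s(\theta),
\qquad\theta\in\theta_j+\ri\pi\mathbb Z .
\end{equation}
Here we used that the shift $y\to y+\ri\pi k$ of $(h,s)$ amounts to replacing $\lambda$ by
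$\lambda+\ri\pi k\lambda^{(1)}$, which is again a solution.

By a \emph{pair} we mean any solution $(h,s)$ of \eqref{hs} of the form $h=h_0+yh_1$,
$s=s_0+ys_1$, where $h_l,s_l$ are rational in $e^{2y}$, and $s_l$ and $h_le^{-L|\re y|}$ are
bounded as $\re y\to\pm\infty$. A pair is \emph{decaying} if $s$ and $he^{-Ly}$ tend to zero
as $\re y\to+\infty$. There are two simple types of pairs:
\begin{equation}\label{triv}
\bigl(\langle\sT_{11}(y)\rangle,\,1\bigr)\qquad\text{and}\qquad
\bigl(\Lambda(y)g(y),\;g(y)+g(y-\eta)\bigr).
\end{equation}
The first is the case $m=0$ of \eqref{dfe}. The leading coefficient of $\sT_{11}(y)$ is a
function of the total spin. Therefore the pair built from $\lambda$ becomes decaying after
subtraction of $\lambda_\infty(\cD)$ times the first pair \eqref{triv}.

\begin{lemma}\label{L-uni}
For a generic chain, a decaying pair without poles is zero.
\end{lemma}

\begin{proof}
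Liouville's theorem gives $s=0$. It also shows that $h_0,h_1$ lie in the $L$-dimensional
span of $e^{-Ly},e^{(2-L)y},\dots,e^{(L-2)y}$. Comparing \eqref{hs} at $\theta_j$ and
$\theta_j+\ri\pi$, we see that $h_1$ solves the $L$ equations
$\Lambda(\theta_j)h_1(\theta_j-\eta)+\Lambda(\theta_j-\eta)h_1(\theta_j)=0$. If $h_1=0$,
then $h_0$ solves them too. So it suffices to show that this system is nondegenerate for
all eigenvalues of one chain. For the twist $\diag(1,0)$ the transfer matrix is triangular,
with eigenvalues $\prod_j[y-\theta_j+n_j\eta]$, $n_j\in\{0,1\}$. The system then says that
$h_1$ vanishes at the $L$ distinct points $\theta_j-n_j\eta$, which forces $h_1=0$.
\end{proof}

\subsection{Residues}

Let $x=x_1$, and let $\lambda_{-1},\lambda_0,\lambda_1$ be the residues of $\lambda$ at
$x-\eta$, $x$, $x+\eta$. We extend them by zero to the other spin sectors of $W\oplus W$.
Write $W=\mathrm{End}(\CC^2)\otimes W'$, and let $Y_{i;jk}\in W'$ be the entries of $Y_i$
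in the first factor. Define a surjective map $\mathrm{tr}':W\to W'$ by
$\mathrm{tr}'\,Y=\tr_1(\cR'Y\cR'^{-1})$, where $\cR'=\sR_{1m}(x-x_m)\cdots\sR_{12}(x-x_2)$.
Since $\sR(0)=[\eta]P$, formulas \eqref{TT} and \eqref{TTinv} give
\begin{equation}\label{Tx}
\bigl(\bT(x)Y\bigr)_{i;jk}=\delta_{ik}\,\mathrm{tr}'\,Y_j,\qquad
\bigl(\bT(x+\eta)^{-1}Y\bigr)_{i;jk}=\delta_{jk}\,\mathrm{tr}'\,Y_i-\delta_{ik}\,\mathrm{tr}'\,Y_j .
\end{equation}

We claim that there are linear forms $A_1,A_2$ on $W'$ such that
\begin{equation}\label{lres}
\lambda_{-1}Y=\sum_{i,j}A_j(Y_{j;ii}-Y_{i;ji}),\qquad
\lambda_0Y=-\sum_jA_j(\mathrm{tr}'\,Y_j),\qquad
\lambda_1Y=\sum_{i,j}A_j(Y_{i;ji}).
\end{equation}
Indeed, $\lambda$ is regular at $x-2\eta$, and the residue of \eqref{TTmon} at $x-\eta$
ends with $\sR_{01}(-\eta)$. So $\lambda_{-1}Y$ depends only on the part of $Y_{i;jk}$
antisymmetric in $i,j$. This is the first formula. Then $\lambda_0=\lambda_{-1}\bT(x)$
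gives the second one. Similarly, $\lambda$ is regular at $x+2\eta$, and the residue of
$\bT^{-1}$ there ends with $\sR_{0\bar1}(-\eta)$. This yields the third formula with some
forms $B_j$ in place of $A_j$. Finally, $\lambda_0=\lambda_1\bT(x+\eta)^{-1}$ gives
$\lambda_0Y=-\sum_jB_j(\mathrm{tr}'\,Y_j)$, so $B_j=A_j$.

Put
\[
U=A_1\bigl(\cD(x_2,\dots,x_m)\bigr),\qquad Z=\sum_jA_j(\cD_{j1}),
\]
and apply \eqref{lres} to $F$ and to $(\cD,0)$. In $\lambda_{\pm1}F(x\pm\eta)$ we use
\eqref{qdet}. Both $\tr_1$ and $\mathrm{tr}'$ replace $\sT^{(1)}(x)$ in $\cD$ by
$\Lambda(x)$. The map $\mathrm{tr}'$ does the same in $F$, because it moves the transfer
matrix to the right end of the product. We find the following residues:
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & x-\eta & x & x+\eta & x+2\eta\\\hline
h & q(x-\eta)U & -\Lambda(x)Z & \Lambda(x+\eta)Z-q(x)U & 0\\
s & 0 & \Lambda(x)U-Z & -\Lambda(x)U & Z
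\end{array}
\end{equation}
Conjugation by $R$-matrices moves any $x_i$ to the first place. It intertwines $F$ and
$\bT$ with their permuted versions, by the Yang--Baxter equation. So \eqref{table} holds at
$x=x_i+\ri\pi k$ with some $U_i(k)$ and $Z_i(k)$, which are affine in $k\in\mathbb Z$. Here
$Z_i(k)$ is a universal linear form in $\cD$, and $U_i(k)$ is a universal linear form in the
$(m-1)$-point function with $x_i$ omitted.

\subsection{Proof of proposition~\ref{P-pairs}}

The $Z$-terms of \eqref{table} are the residues of the second pair \eqref{triv} with
\[
g(y)=\gamma(y-x-\eta)-\gamma(y-x),\qquad
\gamma(y)=Z\bigl(y/\ri\pi\bigr)(\coth y-1).
\]
This pair is decaying.

The $U$-terms are produced by the case $m=1$. In that case $\dim\cW=3$, and $A_2=0$ by
conservation of spin. If $U(k)$ vanishes identically, then $\lambda$ has no poles. By
lemma~\ref{L-J} it is then a constant with zero second component, and by \eqref{Tx} it is
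proportional to $Y\mapsto\tr Y_1$. So the map $\lambda\mapsto U$ has a kernel of dimension
at most one, and it is onto the two-dimensional space of affine functions of $k$.

Now take the pair $(h,s)$ for a general $m$. For each $i$ subtract a pair of the case $m=1$,
built from $\cD(y,x_i)$, which has the same $U_i(k)$. Remove the remaining poles with pairs
of the second type \eqref{triv}, and make the result decaying with the first one. By
lemma~\ref{L-uni}, nothing is left. Thus $\lambda(y)F(y)$ is a universal linear combination
of products of entries of
\[
\cD(y)\otimes\cD(\bar x),\qquad \cD(y,x_i)\otimes\cD(\bar x\setminus x_i),\qquad
\cD(y)\otimes\cD(x_i)\otimes\cD(\bar x\setminus x_i).
\]
The solutions $\lambda(y)$ span $\cW^*$, so the same is true of $F(y)$. This completes the
induction.\qed

\section{The limit $\eta\to\ri\pi/2$\label{S-L}}

Let $\eta=\ri\pi/2+\eps c/2$. Map $\cX$ to the spectral plane by
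\[
\iota(z^v)=\eps z,\qquad \iota(z^u)=\eta+\eps z .
\]
Then $\iota(\sigma x)=\iota(x)+\eta$ modulo $\ri\pi$. The factor $[\iota x-\iota y]$ is of
order $\eps$ if $x,y$ lie on the same sheet, and tends to $\pm\ri$ otherwise. Moreover,
\begin{equation}\label{Ceps}
\eps\coth(\iota x-\iota y)=C(x,y)+\sum_{l\ge1}\eps^l\,C_l(x,y)
\end{equation}
with polynomials $C_l$ on $\cX^2$.

\subsection{The monodromy matrix}

Take the spin-$1$ $L$-operator
\[
\begin{pmatrix}[y+\eta S^z]&\beta E^-\\ \beta E^+&[y-\eta S^z]\end{pmatrix},\qquad
S^z=\diag(1,0,-1),\quad E^-=(E^+)^t=E_{21}+E_{32},\quad\beta^2=[\eta][2\eta].
\]
Build a six-vertex monodromy matrix $\sT$ from $L$ such sites. Their inhomogeneities are
$\eps\theta_j$ for $j\in J$ and $\eta+\eps\theta_j$ for $j\in\bar J$. Add a twist
$\diag(k_1,k_2)$ and, next to it, one spin-$\frac12$ site $\sR(y+y_0-\eta)$. This extra site
will produce the twist that counts holes, which is not a symmetry of the spin-$1$ model.

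The product $\sT^{(1)}(y)\sT^{(2)}(y+\eta)$ preserves the symmetric square of $\CC^2$
\cite{KRS}. Let $\tilde T(y)$ be its matrix in the basis $e_1\otimes e_1$,
$(e_1\otimes e_2+e_2\otimes e_1)/\sqrt{2\cosh\eta}$, $e_2\otimes e_2$. For one spin-$1$ site,
direct multiplication gives the weights of \cite{ZF}, in which $i=1,3$:
\[
\begin{array}{ll@{\qquad}ll}
ii\to ii: & [y+\eta][y+2\eta], & i2\leftrightarrow2i: & [2\eta][y+\eta],\\
i2\to i2,\ 2i\to2i: & [y][y+\eta], & 13\leftrightarrow31: & [\eta][2\eta],\\
13\to13,\ 31\to31: & [y][y-\eta], & 13\leftrightarrow22,\ 31\leftrightarrow22: & [2\eta][y],\\
22\to22: & [y][y+\eta]+[\eta][2\eta]. &&
\end{array}
\]
At $y=\eps z$ this matrix is $-\ri\eps R(z)+O(\eps^2)$. At $y=\eps z-\eta$ it is
$\ri\eps\bar R(z)+O(\eps^2)$, in the basis $e_3,-e_2,e_1$ of the quantum space. For the extra
site the off-diagonal entries are $O(\sqrt\eps)$. The diagonal ones tend to
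$[y_0](\pm\ri\cosh y_0,\,[y_0],\,\mp\ri\cosh y_0)$ on its two states. Hence
\begin{equation}\label{Tlim}
\mathcal N^{-1}\tilde T(\eps z)\longrightarrow T(z)\oplus T^-(z),\qquad
\mathcal N=(-\ri\eps)^{\#J}(\ri\eps)^{\#\bar J}.
\end{equation}
Here $T$ has the twist
$\kappa=[y_0]\diag(\ri k_1^2\cosh y_0,\;k_1k_2[y_0],\;-\ri k_2^2\cosh y_0)$, and $T^-$ differs
from $T$ by the signs of $\kappa_1$ and $\kappa_3$. Every twist with
$\kappa_1\kappa_3\ne\kappa_2^2$ arises in this way.

\subsection{Eigenvectors}

Fix a regular solution $\bar t$ for the $\gl(2|1)$ chain. Regularity and simplicity persist
under small changes of $\kappa$, and both sides of the formulas in theorems~\ref{T-main}
and~\ref{T-pf} are continuous. We may therefore assume that $\kappa_1\kappa_3\ne\kappa_2^2$
and that the $\kappa_i$ are linearly independent over $\mathbb Q$.

Mark six-vertex quantities by $\eps$, and look for roots of the form $\iota(t_j)$. Expanding
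each factor and comparing with \eqref{ad}, we obtain
\begin{equation}\label{mulim}
\mu^\pm_\eps(\iota x)=\mathcal N_x\bigl(\mu^\pm(x)+O(\eps)\bigr).
\end{equation}
The constant $\mathcal N_x$ depends only on $\eps$ and on the sheet of $x$, and the product of
its two values is $\mathcal N$. So the six-vertex Bethe equations are an analytic perturbation
of \eqref{BE}. Since $\det\cG\ne0$, they have a regular solution $\iota(t_j(\eps))$ with
$t_j(\eps)\to t_j$ and $\eps\cG_\eps\to\cG$. The corresponding eigenvalue of $\tr\tilde T(y)$ is
$\Lambda_\eps(y)\Lambda_\eps(y+\eta)-q_\eps(y)$. At $y=\eps z$, after division by $\mathcal N$,
it tends to $\tau(z)$. Thus $\tau$ is an eigenvalue of $\tr T\oplus\tr T^-$ in the sector with
$a+b$ lowered spins.

To locate it, expand the transfer matrix as $\cT(z)=\cT_0z^L+\cT_1z^{L-1}+\cdots$. By \eqref{R},
\begin{equation}\label{sub}
\cT_1+\cT_0\sum_j\theta_j=c\,(-1)^{N_2}(\kappa_1N_1+\kappa_3N_3)-c\,(-1)^L\kappa_2N_2 .
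\end{equation}
The same combination of the coefficients of $\tau$ equals \eqref{sub} at the weight \eqref{tau}.
The $\kappa_i$ are independent over $\mathbb Q$. So $\tau$ can occur for $T$ only in this weight
subspace, and for $T^-$ only if $N_2=a-b$. But the summand $T^-$ has the extra spin down, and in
our sector this forces $N_2\equiv a+b-1\pmod2$. Hence $\tau$ is an eigenvalue of $\cT$ with the
weight \eqref{tau}. By continuity this is true for every twist.

If $\tau$ is simple, it is therefore simple in the whole limiting sector. Choose $z$ at which it
differs from all other eigenvalues there. The associated spectral projector of
$\mathcal N^{-1}\tr\tilde T(\eps z)$ has rank one and converges. It is the projector onto the
six-vertex Bethe vector. Consequently
\begin{equation}\label{conv}
\mathcal N^{-n}\bigl\langle\tilde T_{i_1j_1}(\eps z_1)\cdots\tilde T_{i_nj_n}(\eps z_n)\bigr\rangle_\eps
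\longrightarrow\bigl\langle T_{i_1j_1}(z_1)\cdots T_{i_nj_n}(z_n)\bigr\rangle .
\end{equation}
The right hand side vanishes unless the product conserves all $N_i$. If it does, the factors
$\sqrt{2\cosh\eta}$ cancel. The left hand side is then a sum of entries of
$\mathcal N^{-n}\cD_\eps(\iota x_1,\dots,\iota x_{2n})$ at
\begin{equation}\label{fused}
x_{2i-1}=z_i^v,\qquad x_{2i}=z_i^u .
\end{equation}

\subsection{Power counting}

Let now $x_{2i-1}$ and $x_{2i}$ be independent generic points of the $v$-sheet and of the
$u$-sheet. Consider a term of \eqref{sum} with $n+k$ variables $w_r$ on the $v$-sheet and $n-k$
on the $u$-sheet. Count the factors of order $\eps$.
\begin{itemize}
\item In $p_r(w_r)$, each couple $x_{2i-1},x_{2i}$ not containing $x_{k_r}$ gives exactly one
such factor. The remaining couple gives one if $w_r$ is on the $v$-sheet, and none otherwise.
\item The product of the $[w_r-w_{r'}+\eta]$ contains $n^2-k^2$ of them.
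\item The product of the $[x_{r'}-x_r]$ contains $n(n-1)$ of them.
\end{itemize}
So the coefficient of $\psi_{w_1}\cdots\psi_{w_{2n}}$ has the order
\begin{equation}\label{order}
2n(n-1)+(n+k)-(n^2-k^2)-n(n-1)=k(k+1)\ge0
\end{equation}
in $\eps$, and it has a finite limit. Absorb $\mathcal N_{x_i}$ into $\xi_i$. By \eqref{Ceps} and
\eqref{mulim}, the $\psi^\pm_s$ tend to the solution of \eqref{psi} with the $\gl(2|1)$ data.
Therefore the limit
\begin{equation}\label{D0}
\cD_0(\bar x)=\lim_{\eps\to0}\mathcal N^{-n}\cD_\eps(\iota\bar x)
\end{equation}
exists, locally uniformly outside finitely many hyperplanes. The functions $\cD_\eps$ are entire
in $\bar x$. By Cauchy's formula on tori avoiding these hyperplanes, the convergence is locally
uniform everywhere. By \eqref{conv}, each nonzero $\gl(2|1)$ correlation function is a fixed sum
of entries of $\cD_0$ at the point \eqref{fused}.

The same argument shows that the limit \eqref{D0} does not change if we replace the true data by
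the \emph{frozen} data
\[
\eta,\qquad\iota(t_j),\qquad X_j/\eps,\qquad\iota(x_i),\qquad\mu^\pm(x_i),
\]
in which $t_j$, $X_j$, $\mu^\pm$ are the $\gl(2|1)$ quantities. Denote the sum \eqref{sum} with
frozen data by $\hat\cD_\eps$. Then $\hat\cD_\eps(\bar x)\to\cD_0(\bar x)$ for generic $\bar x$.

\subsection{Proof of theorem~\ref{T-main}}

Call an expression \emph{reduced} if it is a polynomial in $\Lambda(x_i)$, $M_p(x_i)$,
$\Omega(x_i,x_j)$ and $N_{p,p'}$, whose coefficients are rational in $\bar x$ and independent of
the chain and the state.

We first show that all Laurent coefficients in $\eps$ of $\hat\cD_\eps(x_1)$ and
$\hat\cD_\eps(x_1,x_2)$ are reduced, for $x_1,x_2$ on arbitrary sheets. Let $\Delta K$ and
$\Delta r$ be given by \eqref{Kr} with $C$ replaced by $\sum_{l\ge1}\eps^lC_l$. Multiplied by
$\eps$, the last equation \eqref{psi} for the frozen data reads
\begin{equation}\label{psiP}
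\sum_k\cG_{jk}\psi^-_{t_k}=-\sum_i\bigl(d_j(x_i)+P_i(t_j)\bigr)\xi_i,
\end{equation}
where $\cG$ and $d$ are the $\gl(2|1)$ quantities and
\begin{equation}\label{P}
\sum_iP_i(t)\xi_i=\sum_{s\in S}\Delta K(t,s)\psi^-_s+\sum_i\Delta r(x_i,t)\Lambda(x_i)\xi_i .
\end{equation}
The right hand side of \eqref{P} is $O(\eps)$ and involves only polynomial moments of $\psi^-$.
These are given by \eqref{B1}. By induction on the order in $\eps$, each Taylor coefficient of
$P_i$ is a polynomial on $\cX$ with reduced coefficients. The same follows for all moments
$\sum_sp(s)\psi_s^\pm$. This settles $\hat\cD_\eps(x_1)$.

For two points, the entries $\langle\sT_{11}\sT_{11}\rangle$ and $\langle\sT_{22}\sT_{22}\rangle$
are expressed through the others and the one-point functions, because a partial trace gives a
factor $\Lambda$. (For frozen data this follows from lemma~\ref{L-real}.) For the other nonzero
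entries, $(\nu_1,\nu_2)=(-,+)$. Each Laurent coefficient of the summand in \eqref{sum} is then
\[
\bigl(\rho(w_1)\,C(w_2,\sigma w_1)+\text{a polynomial in }w_1,w_2\bigr)\,\psi^-_{w_1}\psi^+_{w_2}
\]
with a polynomial $\rho$. The polynomial part gives products of moments. The first part is summed
by \eqref{B2}, and the result is reduced.

Now apply proposition~\ref{P-pairs} to $\hat\cD_\eps(x_1,\dots,x_{2n})$. The map
$(\eps,\bar x)\mapsto(\eta,\iota\bar x)$ is open for $\eps\ne0$, so no denominator of a universal
coefficient becomes identically zero. These coefficients are thus Laurent series in $\eps$ with
poles of finite order and with coefficients rational in $\bar x$. Taking the constant term, we see
that $\cD_0(\bar x)$ is reduced.

Finally, express $\Omega$ through the polynomials $\omega$ and $q$ by \eqref{om}. Approach the point
\eqref{fused} along a fixed generic line and take the constant term in the parameter of the line.
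Since $\cD_0$ is entire, this gives its value at \eqref{fused}. The result is a polynomial in the
quantities \eqref{gens} which is independent of the chain and the state.\qed

\section{Density matrices of the $t$--$J$ chain\label{S-D}}

Here we prove theorem~\ref{T-var}. We take $c=\ri$. Let $\cV_n$ be the Zariski closure of the set of
matrices \eqref{dens}, taken over all chains and all regular solutions with a simple eigenvalue and
$\tau(0)\ne0$.

\smallskip
\emph{Dimension.} Let the coordinates of $x_1,\dots,x_{2n}$ be generic constant multiples of $\eps$.
The universal coefficients then become germs of meromorphic functions of $\eps$. Form the sums of
entries of $\cD_\eps(\iota\bar x)$ that occur in \eqref{conv}, and divide the resulting matrix by its
trace. Since \eqref{D0} is locally uniform, the quotient tends to $D_n$. By
proposition~\ref{P-pairs}, its entries are rational functions of $\cD(x_i)/\Lambda(x_i)$ and
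$\cD(x_i,x_j)/\Lambda(x_i)\Lambda(x_j)$. In view of the partial traces, there is one independent entry
for each point and three more for each pair. The total is $2n+3n(2n-1)=6n^2-n$.

Any $6n^2-n+1$ entries of the quotient therefore satisfy a nontrivial polynomial relation over the
field of meromorphic germs, and this relation is independent of the chain and the state. Multiply it
by a power of $\eps$ so that it has a finite nonzero limit. This limit is a relation between the
corresponding entries of $D_n$. Hence $\dim\cV_n\le6n^2-n$.

\smallskip
\emph{Generic chains.} Let $\bar J=\emptyset$, let the $\kappa_i$ be independent over $\mathbb Q$, and
let the $\theta_j$ be far apart. Near each $\theta_j$ place no root, one root $u$, or two roots $u,v$.
As the distances tend to infinity, the Bethe equations decouple. In the last two cases they become
\[
\frac{u-\theta_j+c}{u-\theta_j}=\pm\frac{\kappa_2}{\kappa_1},\qquad\text{respectively}\qquad
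\frac{u-\theta_j+c}{u-\theta_j}=\frac{\kappa_3}{\kappa_1},\quad
\frac{u-v+c}{u-v}=\pm\frac{\kappa_3}{\kappa_2}.
\]
These equations have regular solutions, so the implicit function theorem gives $3^L$ regular solutions
of the full system. In the three cases $\tau(\theta_j)/\prod_{l\ne j}(\theta_j-\theta_l)$ tends to
$\pm c\kappa_1$, $\pm c\kappa_2$, $\pm c\kappa_3$. The $3^L$ eigenvalues are therefore distinct. So they
are simple and exhaust the spectrum.

Let a polynomial $f$ vanish on $\cV_n$. The elementary symmetric functions of the $3^L$ numbers
$f(D_n)$ are rational in $\kappa$ and the $\theta_j$. We have shown that they vanish on a Zariski dense
set. Thus $D_n\in\cV_n$ for all eigenstates whenever the spectrum is simple and $\cT(0)$ is invertible.

\smallskip
\emph{The homogeneous chain.} For real $\theta_j$ and unitary $\kappa$, each $\cT(\theta_j)$ is a product
of the twist and of $R$-matrices with real arguments. It is therefore proportional to a unitary operator.
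These operators commute with each other and with the diagonal operator $\cT_0$. By interpolation,
$\cT(z)$ is normal when the $\theta_j$ are distinct. Such parameters are Zariski dense, so we can approach
the homogeneous chain through normal transfer matrices with simple spectrum. A subsequence of their
orthonormal eigenbases converges. The limit consists of weight vectors, and it has the property stated
in part~1, since $\cV_n$ is closed.

\smallskip
\emph{Gibbs states.} Take $\kappa=1$. The basis just constructed diagonalizes $H$, the $N_i$ and the
shift. The Gibbs state $\langle\cdot\rangle_L$ of the ring is thus a mixture of basis states $\phi$ with
weights $p_\phi$. Let $A$ be a Hermitian operator on $n$ sites, and let $A_r$ be the average of $r$
consecutive translates of $A$. Since $\langle A\rangle_\phi=\langle A_r\rangle_\phi$,
\[
\sum_\phi p_\phi\bigl(\langle A\rangle_\phi-\langle A\rangle_L\bigr)^2
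\le\bigl\langle(A_r-\langle A\rangle_L)^2\bigr\rangle_L .
\]
By Araki's theorems \cite{Ara}, a translation invariant chain with finite-range interaction has a unique
equilibrium state at each positive temperature, and this state is clustering. So $\langle\cdot\rangle_L$
converges to it, and the right hand side tends to zero as $L\to\infty$ and then $r\to\infty$. Apply this
to a basis of the operators $A$. It follows that the infinite-volume density matrix is a limit of density
matrices of states $\phi$. Part~2 follows, again because $\cV_n$ is closed.\qed

\section{The probability of consecutive holes\label{S-H}}

Here we prove theorem~\ref{T-pf}. The entry $\tilde T_{22}$ is the value of
\[
\sT_{11}(x_{2i-1})\sT_{22}(x_{2i})+\sT_{12}(x_{2i-1})\sT_{21}(x_{2i})
\]
at \eqref{fused}; we suppress $\iota$ in the notation. First keep the points generic. In \eqref{sum} both
terms give a variable with sign $-$ and $k_r=2i$. They also give a variable $w$ with sign $+$ at the same
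place of the list, with $k_r=2i-1$ or $k_r=2i$. So the two summands differ in a single factor, and these
factors add up to
\[
[w-x_{2i}-\eta]+[w-x_{2i-1}]=2\cosh\frac{x_{2i}-x_{2i-1}+\eta}2\;
\Bigl[w-\frac{x_{2i}+x_{2i-1}+\eta}2\Bigr].
\]
This is $O(\eps)$ on the $v$-sheet, in agreement with the count \eqref{order}. On the $u$-sheet it is
$O(\eps^2)$ instead of $O(1)$. In the limit, all $n$ variables $w'_j$ with sign $+$ therefore lie on the
$v$-sheet. Then $k\ge0$ in \eqref{order}, so $k=0$, and all $n$ variables $w_i$ with sign $-$ lie on the
$u$-sheet.

In the coordinates of the sheets, the limiting summand is a product of polynomials of degree $n-1$, one in
each variable, divided by $\prod_{i,j}(w'_j-w_i-c)$. Antisymmetrization turns the numerator into a multiple
of the two Vandermonde determinants. By Cauchy's identity the summand becomes a multiple of
$\det\bigl(c/(w'_j-w_i-c)\bigr)$. The limit of the sum is thus
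\[
\varphi(\bar x)\,\frac{E^n}{n!},\qquad
E=\sum_{s,s'\in S}\rho(s)\,C(s',\sigma s)\,\psi^-_s\psi^+_{s'},
\]
where $\rho=c$ on the $u$-sheet, $\rho=0$ on the $v$-sheet, and $\varphi$ is independent of the chain and the
state.

Since $\rho(s)=z(\sigma s)-z(s)$, we can use \eqref{B2} with $g=z$ and $P_i=0$. In this case
$\nabla g(x,y)$ equals $1$ if $x,y$ are on the same sheet and $0$ otherwise. The terms $\psi^-\psi^-$ in the
last line of \eqref{B2} cancel by antisymmetry, and this line becomes
$\sum_{s,s'}\chi(s)\chi(s')\psi^-_s\vartheta_{s'}$. Together with \eqref{B1} this gives
\[
E=\sum_{k<l}\Pi(x_k,x_l)\,\xi_k\xi_l,\qquad E^n/n!=\Pf\Pi(x_k,x_l)\;\xi_1\cdots\xi_{2n}.
\]

To find $\varphi$ at the point \eqref{fused}, take $a=b=0$. The correlation function is then
$\prod_i\mu^+(z_i^v)\mu^-(z_i^u)$. The coefficient of $\xi_1\cdots\xi_{2n}$ in $E^n/n!$ is the same product
multiplied by
\[
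\det\frac c{z_i-z_j+c}=\prod_{i<j}\frac{(z_i-z_j)^2}{(z_i-z_j)^2-c^2}.
\]
This gives the prefactor in \eqref{Pf}.\qed

\medskip
Let us mention two checks. For $n=1$, formula \eqref{Pf} is the Hellmann--Feynman relation
$\langle T_{22}\rangle=\kappa_2\,\partial\tau/\partial\kappa_2$. For $n=2$ and $b=0$, in the homogeneous chain,
it gives the probability $L^{-2}\sum_{j,k}(1-\cos(p_j-p_k))$, where $e^{\ri p_j}=(u_j+c)/u_j$. This is the
value for free fermions, as it should be in the fully polarized sector.

\section*{Conclusion}

We have shown that correlation functions of $\gl(2|1)$-invariant chains factorize, although these chains are
solved by the nested Bethe ansatz. The state enters only through the functions $\Lambda$, $q$ and one
bilinear form, the inverse Gaudin matrix.

Two questions remain open. First, the proof gives an algorithm for the polynomials of theorem~\ref{T-main}, but
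we have a closed formula only for products of $T_{22}$. Second, theorems~\ref{T-main} and~\ref{T-pf} are
identities at finite length or finite Trotter number. One expects the quantities \eqref{gens}, suitably
normalized, to be described in the thermodynamic limit by linear integral equations. We have not proved this,
and our result for the infinite chain is theorem~\ref{T-var}.

\appendix

\section{Solutions of the difference equation\label{A-J}}

We prove lemma~\ref{L-J}. In \eqref{TTmon} replace each $x_i+\eta$ in the arguments $y-x_i-\eta$ by an
independent generic point $x'_i$. Then
\[
\bT(y)=\sL(y)\Big/\prod_i[y-x_i+\eta][y-x_i'],
\]
where $\sL$ is the monodromy matrix of a spin-$\frac12$ chain with the inhomogeneities $x_i,x_i'$. Assume first
that $\re\eta>0$.

The first component of $\cW$ has $m$ spins up, and the second has $m+1$. As $\re y\to\pm\infty$, the diagonal
blocks of $\bT$ on $\cW$ therefore tend to $1$ and $e^{\mp\eta}$. The off-diagonal blocks are
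$O(e^{-|\re y|})$. Extract a factor $e^{y}$ from the second component of $\lambda$. The matrix of the equation
becomes an analytic function of $e^{2y}$ near $0$, with the value $1+\mathsf n$ at $0$, where $\mathsf n^2=0$.
The usual power series construction gives a fundamental solution
\[
(1+y\,\mathsf n/\eta)\,G(e^{2y}),\qquad G(0)=1,
\]
with $G$ analytic near $0$. It works because $|e^{2\eta}|>1$ and the only eigenvalue of $1+\mathsf n$ is $1$.
The equation continues this solution meromorphically to the whole plane.

Let $\lambda$ be one of these solutions and $\phi(y)=\lambda(y)\prod_i[y-x_i+\eta]$. Then
\[
\phi(y)=\phi(y-\eta)\,\sL(y)\Big/\prod_i[y-x_i][y-x'_i].
\]
So the only possible poles of $\phi$ are simple ones at $\theta+l\eta$, $l\ge0$, where $\theta$ is an
inhomogeneity modulo $\ri\pi$. Applying \eqref{CH} to $\sL$ twice gives
\[
\sL(y-\eta)\sL(y)\sL(y+\eta)=\bigl(\st(y-\eta)\st(y)-q(y-\eta)\bigr)\sL(y+\eta)-q(y)\,\st(y-\eta).
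\]
This vanishes at $y=\theta$, by \eqref{inv} and $q(\theta)=0$. Hence $\phi$ is regular at $\theta+\eta$, and then
at $\theta+l\eta$ for all $l\ge1$. Thus $\lambda$ has at most simple poles, at $x_i-\eta$, $x_i$ and $x_i'$ modulo
$\ri\pi$. The same holds for $\lambda^{(0)}$ and $\lambda^{(1)}$, which can be recovered from $\lambda(y)$ and
$\lambda(y+\ri\pi)$.

For $\re y\to+\infty$ extract $e^{-y}$ from the second component. The matrix again tends to a unipotent one, so
the rescaled solution grows more slowly than any exponential. The rescaled $\lambda^{(l)}$ are periodic and
holomorphic there, so they are bounded.

We have found $\dim\cW$ solutions whose products with $\prod_i[y-x_i+\eta][y-x_i][y-x'_i]$ lie in a fixed
finite-dimensional space of exponential polynomials. In this space the difference equation is a linear system
with coefficients polynomial in $\eta$, $e^{\pm\eta}$, $e^{\pm x_i}$, $e^{\pm x_i'}$. Its kernel has dimension at
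least $\dim\cW$ for generic parameters, hence for all parameters. In particular this holds for $x'_i=x_i+\eta$,
and solving the system there gives solutions with universal coefficients.

Solutions of a linear difference system which are independent over the constants are independent over the field of
coefficients. For $\eta\notin\ri\pi\mathbb Q$ the $\eta$-periodic elements of $\CC(y,e^y)$ are the complex numbers.
This gives the independence for generic $y$. Finally, as $\re y\to+\infty$, the first component of $\lambda$ is an
affine function of $y$ up to $o(1)$. The equation makes this function $\eta$-periodic, hence constant.\qed

\section{Summation formulas\label{A-S}}

In this appendix all quantities are those of section~\ref{S-M}. Let $S=\bar t\cup\bar x\subset\cX$ with generic
$\bar x$. Put $\vartheta_{x_i}=\Lambda(x_i)\xi_i$ and $\vartheta_{t_j}=0$. Let $\psi^-_{x_i}=\mu^-(x_i)\xi_i$, let the
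$\psi^-_{t_j}$ solve \eqref{psiP} with some polynomials $P_i$, and let $\psi^+_s=\vartheta_s-\psi^-_s$. For a
polynomial $g$ on $\cX$, the function $\nabla g(x,y)=(g(x)-g(y))C(x,y)$ is a polynomial on $\cX^2$.

\begin{lemma}
For every polynomial $p$,
\begin{equation}\label{B1}
\sum_{s\in S}p(s)\psi^-_s=\sum_i\bigl(M_p(x_i)-N_{p,P_i}\bigr)\xi_i .
\end{equation}
Every polynomial $\rho$ on $\cX$ can be written as $\rho(s)=g(\sigma s)-g(s)$ with a polynomial $g$, and then
\begin{equation}\label{B2}
\begin{aligned}
\sum_{s,s'}\rho(s)C(s',\sigma s)\psi^-_s\psi^+_{s'}
={}&\sum_{i\ne l}g(x_i)\bigl(\Omega(x_i,x_l)+M_{P_l}(x_i)\bigr)\xi_i\xi_l
-\sum_{s,l}g(s)P_l(s)\psi^-_s\xi_l\\
&+\sum_{s,s'}\psi^-_s\bigl(\nabla g(s',s)\,\vartheta_{s'}-\nabla g(s',\sigma s)\,\psi^+_{s'}\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{B1} follows from the definitions. The equation for $g$ reduces to
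$g((z+c)^v)-g(z^v)=\rho(z^v)+\rho(z^u)$, which has a polynomial solution.

Write $\psi=\psi^-$. Since $\psi_s\vartheta_s=0$, terms with $s=x_i$ can be omitted from every sum containing
$\psi_s\vartheta_{x_i}$. Subtract the last line of \eqref{B2} from the left hand side and use
$\psi_s\psi_{s'}=-\psi_{s'}\psi_s$. The difference is
\begin{equation}\label{B3}
\sum_sg(s)\psi_s\,\Phi(s)+\sum_ig(x_i)\vartheta_{x_i}\sum_{s\ne x_i}r(x_i,s)\psi_s,
\end{equation}
where
\[
\Phi(s)=\sum_{s'}K(s,s')\psi_{s'}+\sum_{i:\,x_i\ne s}r(x_i,s)\vartheta_{x_i}.
\]
Equation \eqref{psiP} says that $\Phi(t_j)=-X_j\psi_{t_j}-\sum_lP_l(t_j)\xi_l$. Since $\psi_{t_j}^2=0$, the numbers
$X_j$ drop out. The terms $s\in\bar t$ of the first sum in \eqref{B3} give
\[
-\sum_{s\in S}\sum_lg(s)P_l(s)\psi_s\xi_l+\sum_{i,l}g(x_i)\mu^-(x_i)P_l(x_i)\xi_i\xi_l .
\]
By \eqref{d} and \eqref{Om}, the other terms of \eqref{B3} add up to
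\[
\sum_ig(x_i)\xi_i\Bigl(\sum_kd_k(x_i)\psi_{t_k}
+\sum_{l\ne i}\bigl(\Omega(x_i,x_l)+(d(x_i),d(x_l))\bigr)\xi_l\Bigr).
\]
Substitute $\sum_kd_k(x_i)\psi_{t_k}=-\sum_l\bigl(d(x_i),\,d(x_l)+P_l\bigr)\xi_l$. The sum of the two contributions is
the first line of the right hand side of \eqref{B2}.
\end{proof}

\end{document}
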